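\documentclass{article}

\title{A short proof of the generalised central limit theorem\\ for random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Ea}{\mathcal{E}}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $\alpha$ be a Steinhaus random multiplicative function, and let $f$ be a multiplicative function for which $|f(p)|^2$ has mean value $\theta\in(0,\frac12)$. Gorodetsky and Wong proved that the normalised sum $\sum_{n\le x}\alpha(n)f(n)$ converges stably to a Gaussian whose variance is an integral against a multiplicative chaos measure. We give a short proof of their theorem under the original hypotheses, and of its Rademacher analogue.

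Instead of sorting the integers by their largest prime factor, we share each integer among all its prime factors $p$, with weights $\log p/\log x$. Stein's method then produces a random variance whose limit can be read off from its Fourier coefficients. The only input beyond textbook material is Wirsing's mean value theorem.
\end{abstract}

\section{Introduction}
Attach to the primes independent random variables $\alpha(p)$, each uniform on the unit circle, and extend $\alpha$ to $\NN$ completely multiplicatively. The values $\alpha(n)$ of this Steinhaus random multiplicative function are orthonormal. Hence, for a multiplicative function $f\colon\NN\to\CC$, the sum
\[
S_x:=\frac{1}{\sqrt{M(x)}}\sum_{n\le x}\alpha(n)f(n),\qquad\text{where}\qquad M(x):=\sum_{n\le x}|f(n)|^2,
\]
has mean square $1$. Its limiting law is expressed through the Euler products and random measures
\[
A_y(z):=\prod_{p\le y}\ \sum_{k\ge0}\frac{\alpha(p)^kf(p^k)}{p^{kz}},\qquad
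m_y(ds):=\frac{|A_y(\frac12+is)|^2}{\EE\big[|A_y(\frac12+is)|^2\big]}\,ds,\quad s\in\RR.
\]
We say that $S_x$ converges \emph{stably} to $S$ if $(Y,S_x)\to(Y,S)$ in distribution for every real random variable $Y$ on the probability space of $\alpha$. The limit $S$ may be defined on an extension of that space.

The purpose of this article is to give a short proof of the following result.

\begin{thm}[{Gorodetsky--Wong \cite[Theorem 1.1]{GW1}}]\label{thm:main}
Let $f$ be a multiplicative function with the following two properties.
\begin{itemize}
\item[(a)] For some $\theta\in(0,\frac12)$ we have $\sum_{p\le t}|f(p)|^2=\theta t/\log t+\Ea(t)$, where $\Ea(t)=o(t/\log t)$ and $\int_2^\infty t^{-2}|\Ea(t)|\,dt<\infty$.
\item[(b)] For some $c>0$ we have $\sum_p|f(p)|^3/p^{3/2-c}<\infty$, and $|f(p^k)|^2=O(2^{k(1-c)})$ uniformly in $p$ and $k\ge2$.
\end{itemize}
Then, almost surely, $m_y$ converges vaguely to a Radon measure $m_\infty$ as $y\to\infty$, and
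\[
V_\infty:=\frac1{2\pi}\int_\RR\frac{m_\infty(ds)}{|\frac12+is|^2}
\]
lies in $(0,\infty)$. As $x\to\infty$, $S_x$ converges stably to $\sqrt{V_\infty}\,G$, where $G\sim\Na_\CC(0,1)$ is independent of the original probability space.
\end{thm}

\begin{rem}
Our $m_y$ is denoted $m_{y,\infty}$ in \cite{GW1}, so $m_\infty$ is the measure of \cite[Theorem 2.5]{GW1}. We construct it afresh, and no result of \cite{GW1} is assumed.
\end{rem}

Now let $\beta$ be a Rademacher random multiplicative function: the $\beta(p)$ are independent uniform signs, and $\beta$ is multiplicative and supported on squarefree integers. The same proof covers this model.

\begin{thm}[{Gorodetsky--Wong \cite[Theorem 1.3]{GW1}}]\label{thm:rad}
Let $f$ be a real multiplicative function, supported on squarefree integers, that satisfies \textup{(a)} and \textup{(b)}. The conclusions of Theorem~\ref{thm:main} hold with $\beta$ in place of $\alpha$ and with $G\sim\Na(0,1)$.
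\end{thm}

\subsection{Previous works}
The proof in \cite{GW1} uses Harper's decomposition of $S_x$ by the largest prime factor \cite{Harper} and the martingale central limit theorem, in the spirit of the work of Najnudel, Paquette and Simm \cite{NPS} on holomorphic multiplicative chaos. Most of the effort goes into the conditional variance, which involves sums over smooth numbers. It is first compared with a simpler random variable, through three second moment computations and a theorem of de Bruijn and van Lint. A Tauberian theorem relates that variable to Euler products to the right of the critical line. Finally, these are shown to give the same measure as the products on the line.

Gorodetsky and Wong later treated all $\theta<1$ \cite{GW2} and the critical case $f\equiv1$ \cite{GW3}. These papers keep the martingale, add a truncation in terms of the two largest prime factors that originates in \cite{NPSV}, and again need the measure off the critical line. Hu, Kim and Kriechbaum \cite{HKK} have unified the constructions of the measure by a Gaussian coupling; they do not address the passage from the measure to $S_x$. Hardy \cite{Hardy} needs no martingale central limit theorem, but restricts to integers with a prime factor above $\sqrt x$.

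The proof below uses no martingale central limit theorem, no asymptotics for smooth numbers, no probabilistic Tauberian theorem, no two-point estimates for Euler products and no measure off the critical line. It is confined to the range $\theta<\frac12$ of \cite{GW1}.

Several of its ingredients are borrowed. Chatterjee and Soundararajan \cite{CS} applied Stein's method \cite{Stein} to random multiplicative functions, obtaining Gaussian limits in short intervals. We use the method in its characteristic function form, due to Tikhomirov \cite{Tikhomirov}. The interpolation that accommodates a random variance is of the kind used by Nourdin, Nualart and Peccati \cite{NNP} on Wiener space. Weighting prime divisors by $\log p$ is Chebyshev's device, familiar from mean value theorems such as \cite{Wirsing}. From \cite{GW1} we take the factorisation \eqref{eq:factor}, the majorant in Lemma~\ref{lem:majorant} (slightly modified), the martingale and zero--one arguments behind Lemma~\ref{lem:measure}, and the parametrisation by greatest common divisors in Section~\ref{sec:rad}. What appears to be new is the variance $Q_x$ in \eqref{eq:Q}, together with the observation that it can be matched with $V_\infty$ one Fourier coefficient at a time.

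\section{Structure of the proof of \texorpdfstring{Theorem \ref{thm:main}}{Theorem 1.1}}

\subsection{Notation and mean values}
From now on $f$ satisfies (a) and (b), implied constants may depend on $f$, and $x\ge2$. Put
\[
g:=|f|^2,\qquad L(q):=\prod_{p\mid q}\ \sum_{k\ge0}\frac{g(p^k)}{p^k},\qquad \rad(n):=\prod_{p\mid n}p,\qquad \Fa_y:=\sigma(\alpha(p):p\le y).
\]
We write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$, and $u\mid a^\infty$ if every prime factor of $u$ divides $a$. Decreasing $c$ weakens (b), so we may assume $c<1$. With $\eta:=c/3$ and $\rho:=2^{(1-c)/2}<\sqrt2$, condition (b) gives
\begin{equation}\label{eq:size}
|f(p)|\ll p^{1/2-\eta},\qquad |f(p^k)|\ll\rho^k\quad(k\ge2).
\end{equation}
The arithmetic input is the following routine consequence of Wirsing's theorem.

\begin{lem}\label{lem:mean}
There is a constant $C>0$ such that $M(x)\sim Cx(\log x)^{\theta-1}$. In particular,
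\begin{equation}\label{eq:M}
M(t)\asymp t(\log 2t)^{\theta-1}\qquad(t\ge1).
\end{equation}
Moreover, for each fixed $q\in\NN$,
\begin{equation}\label{eq:rad}
\sum_{n\le x,\ (n,q)=1}g(n)\log\rad(n)\sim\frac{M(x)\log x}{L(q)}.
\end{equation}
\end{lem}

\subsection{Overview of the proof}
For a prime $p\le x$, let $Z_p$ be the part of $S_x$ that involves $\alpha(p)$. We define
\begin{equation}\label{eq:Q}
Z_p:=\frac1{\sqrt{M(x)}}\sum_{n\le x,\ p\mid n}\alpha(n)f(n),\qquad
w_p:=\frac{\log p}{\log x},\qquad
Q_x:=\sum_{p\le x}w_p|Z_p|^2.
\end{equation}
An integer $n\le x$ receives the total weight $r_n:=\sum_{p\mid n}w_p\in[0,1]$. Since $(1-r_n)^2\le1-r_n$, orthogonality gives
\begin{equation}\label{eq:decomp}
\EE\Big|S_x-\sum_{p\le x}w_pZ_p\Big|^2=\sum_{n\le x}\frac{g(n)(1-r_n)^2}{M(x)}\le1-\sum_{n\le x}\frac{g(n)r_n}{M(x)}=1-\EE Q_x.
\end{equation}
This replaces the martingale decomposition, and $Q_x$ replaces the conditional variance. There are four steps.

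\paragraph{Step 1: a criterion for stable convergence.} The first step uses no property of $f$.
\begin{proposition}\label{prop:stein}
Suppose that $Q_x\to V$ in $L^1$, where $\EE V=1$, and that
\begin{equation}\label{eq:lind}
\sum_{p\le x}w_p\,\EE\big[|Z_p|^2\min\{1,|Z_p|\}\big]\xrightarrow[x\to\infty]{}0.
\end{equation}
Then $S_x$ converges stably to $\sqrt V\,G$, with $G$ as in Theorem~\ref{thm:main}.
\end{proposition}

\paragraph{Step 2: Lindeberg condition.} Small primes carry little weight, and for large primes the divisor bound is enough.
\begin{lem}\label{lem:lind}
Condition \eqref{eq:lind} holds.
\end{lem}

\paragraph{Step 3: convergence of the variance.} Let
\[
V_y:=\frac1{2\pi}\int_\RR\frac{m_y(ds)}{|\frac12+is|^2}.
\]
Both $Q_x$ and $V_y$ have explicit expansions in the orthonormal system $\alpha(a)\overline{\alpha(b)}$, $(a,b)=1$. Comparing coefficients gives the following.
\begin{proposition}\label{prop:var}
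There is a random variable $V$ such that $Q_x\to V$ as $x\to\infty$ and $V_y\to V$ as $y\to\infty$, both in $L^2$.
\end{proposition}

\paragraph{Step 4: the limiting measure.} The last step needs no further estimates.
\begin{lem}\label{lem:measure}
Almost surely, $m_y$ converges vaguely to a Radon measure $m_\infty$, and $V=V_\infty>0$. Also $\EE V_\infty=1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:measure} gives the assertions about $m_\infty$ and $V_\infty$. Combined with Proposition~\ref{prop:var} and Lemma~\ref{lem:lind}, it shows that Proposition~\ref{prop:stein} applies with $V=V_\infty$.
\end{proof}

\paragraph{Outline.} Steps 1 and 2 occupy Section~\ref{sec:stein}, and Steps 3 and 4 occupy Section~\ref{sec:var}. Theorem~\ref{thm:rad} is proved in Section~\ref{sec:rad}, and Lemma~\ref{lem:mean} in Appendix~\ref{app:mean}.

\section{Proofs of \texorpdfstring{Proposition \ref{prop:stein} and Lemma \ref{lem:lind}}{Proposition 2.2 and Lemma 2.3}}\label{sec:stein}

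\subsection{Stable convergence: proof of \texorpdfstring{Proposition \ref{prop:stein}}{Proposition 2.2}}
Fix $\lambda\in\CC$ and put
\[
W:=\Re(\lambda S_x),\qquad D_p:=\Re(\lambda Z_p),\qquad \tau:=|\lambda|^2/2.
\]
By L\'evy's continuity theorem, it suffices to show that
\begin{equation}\label{eq:goal}
\EE\big[Ye^{iW}\big]\xrightarrow[x\to\infty]{}\EE\big[Ye^{-\tau V/2}\big]
\end{equation}
for every bounded complex random variable $Y$. Replacing $Y$ by its conditional expectation given $\alpha$, we need only consider $Y$ that are measurable with respect to $\alpha$. We first prove that, for every such $Y$ and every $t\in[0,1]$,
\begin{equation}\label{eq:stein}
\EE\big[Y(W-it\tau V)e^{itW}\big]\xrightarrow[x\to\infty]{}0.
\end{equation}

Let $\EE_p$ denote integration over $\alpha(p)$ alone. As $Z_p$ is a polynomial in $\alpha(p)$ without constant term, $\EE_p[Z_p]=\EE_p[Z_p^2]=0$. Therefore
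\begin{equation}\label{eq:oneprime}
\EE_p[D_p]=0,\qquad \EE_p\big[D_p^2-\tau|Z_p|^2\big]=0.
\end{equation}
The bounds $|e^{iu}-1|\ll\min\{1,|u|\}$ and $|e^{iu}-1-iu|\ll\min\{|u|,u^2\}$ for real $u$ give
\[
(D_p-it\tau|Z_p|^2)e^{itD_p}=D_p+it\big(D_p^2-\tau|Z_p|^2\big)+O_\lambda\big(|Z_p|^2\min\{1,|Z_p|\}\big).
\]
Suppose for now that $Y$ is $\Fa_y$-measurable for some fixed $y$. If $p>y$, then $Ye^{it(W-D_p)}$ does not involve $\alpha(p)$. Multiplying the last display by this factor and using \eqref{eq:oneprime}, we get
\[
\EE\big[Y(D_p-it\tau|Z_p|^2)e^{itW}\big]\ll_{\lambda,Y}\EE\big[|Z_p|^2\min\{1,|Z_p|\}\big].
\]
For the finitely many $p\le y$ the left-hand side is bounded, because $\EE|Z_p|^2\le1$, and $w_p\to0$. Summing over all $p\le x$ with weights $w_p$, we deduce from \eqref{eq:lind} that
\[
\EE\Big[Y\Big(\sum_{p\le x}w_pD_p-it\tau Q_x\Big)e^{itW}\Big]\to0.
\]
Here $Q_x\to V$ in $L^1$. In particular $\EE Q_x\to1$, so $W-\sum_pw_pD_p\to0$ in $L^2$ by \eqref{eq:decomp}. This proves \eqref{eq:stein} for $\Fa_y$-measurable $Y$. For general $Y$, passing to $Y':=\EE[Y\mid\Fa_y]$ changes the expectation in \eqref{eq:stein} by at most $|\lambda|\,\|Y-Y'\|_2+\tau\EE[|Y-Y'|V]$. This bound is independent of $x$ and tends to $0$ as $y\to\infty$, so \eqref{eq:stein} holds in general.

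Now put $Y_t:=Ye^{-\tau(1-t^2)V/2}$, so that $|Y_t|\le|Y|$ because $V\ge0$. Differentiating $Y_te^{itW}$ in $t$ gives
\[
\EE\big[Ye^{iW}\big]-\EE\big[Ye^{-\tau V/2}\big]=i\int_0^1\EE\big[Y_t(W-it\tau V)e^{itW}\big]\,dt.
\]
The integrand is at most $(|\lambda|+\tau)\|Y\|_\infty$ in absolute value, and it tends to $0$ for each $t$ by \eqref{eq:stein} applied to $Y_t$. Dominated convergence yields \eqref{eq:goal}. \qed

\subsection{Lindeberg condition: proof of \texorpdfstring{Lemma \ref{lem:lind}}{Lemma 2.3}}
By \eqref{eq:size} and \eqref{eq:M}, for $p\le x$,
\begin{equation}\label{eq:sigma}
\sigma_p^2:=\EE|Z_p|^2\le\sum_{k\ge1}g(p^k)\frac{M(x/p^k)}{M(x)}
\ll\frac{g(p)}{p}\Big(\frac{\log x}{\log(2x/p)}\Big)^{1-\theta}+\frac{(\log x)^{1-\theta}}{p^2}.
\end{equation}
Fix $\varepsilon\in(0,\frac12)$. Condition (a) gives $\sum_{p\le t}g(p)(\log p)/p\ll\log t$, so the primes $p\le x^\varepsilon$ contribute to \eqref{eq:lind} at most
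\[
\sum_{p\le x^\varepsilon}w_p\sigma_p^2\ll\varepsilon+(\log x)^{-\theta}.
\]

Let $\Delta=x^{o(1)}$ be the largest number of divisors of an integer up to $x^2$. For any coefficients $c_n$ supported on $n\le x$, orthogonality and Cauchy--Schwarz give
\begin{equation}\label{eq:fourth}
\EE\Big|\sum_nc_n\alpha(n)\Big|^4=\sum_{k\le x^2}\Big|\sum_{n_1n_2=k}c_{n_1}c_{n_2}\Big|^2\le\Delta\Big(\sum_n|c_n|^2\Big)^2.
\end{equation}
Hence $\EE|Z_p|^3\le x^{o(1)}\sigma_p^3$. For $p>x^\varepsilon$, \eqref{eq:size} and \eqref{eq:sigma} give $\sigma_p^2\ll x^{-2\eta\varepsilon}\log x$. These primes therefore contribute at most
\[
x^{-\eta\varepsilon+o(1)}\sum_{p\le x}w_p\sigma_p^2=x^{-\eta\varepsilon+o(1)}\,\EE Q_x,
\]
and $\EE Q_x\le1$ by \eqref{eq:decomp}. Let $x\to\infty$ and then $\varepsilon\to0$. \qed

\section{Convergence of the variance}\label{sec:var}

\subsection{A majorant}
The Fourier coefficients of $Q_x$ will be bounded in terms of the multiplicative function
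\[
K(a):=\sum_{u\mid a^\infty}\frac{|F(a,u)|}{u^{1-\eta}},\qquad\text{where}\qquad F(a,u):=f(au)\overline{f(u)}.
\]
The restriction $\theta<\frac12$ enters only through the next lemma.

\begin{lem}\label{lem:majorant}
We have
\[
\sum_{a,b\ge1}\frac{K(a)^2K(b)^2}{\max\{a,b\}^2}\le\sum_{a,b\ge1}\frac{K(a)^2K(b)^2}{\sqrt{ab}\,\max\{a,b\}}<\infty.
\]
\end{lem}
\begin{proof}
Since $\rho^2/p^{1-\eta}\le2^{-2\eta}<1$, the bounds \eqref{eq:size} give, for $k\ge1$,
\[
0\le K(p^k)-|f(p^k)|\ll\rho^k\bigg(\frac{|f(p)|}{p^{1-\eta}}+\sum_{j\ge2}\Big(\frac{\rho^2}{p^{1-\eta}}\Big)^j\bigg)\ll\frac{\rho^k}{\sqrt p}.
\]
Thus $K(p)^2=g(p)+O(p^{-\eta})$, $K(p)^3\ll|f(p)|^3+p^{-3/2}$, and $K(p^k)\ll\rho^k$ for $k\ge2$. So $K$ itself satisfies (a) and (b), with the same $\theta$. Applying \eqref{eq:M} to $K$ and summing by parts, we obtain
\[
\sum_{a\le t}\frac{K(a)^2}{\sqrt a}\ll\sqrt t\,(\log2t)^{\theta-1}.
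\]
The pairs with $2^{j-1}\le\max\{a,b\}<2^j$ therefore contribute $O(j^{2\theta-2})$ to the second series, and $2\theta-2<-1$.
\end{proof}

\subsection{Fourier coefficients: proof of \texorpdfstring{Proposition \ref{prop:var}}{Proposition 2.4}}
In this proof $a$ and $b$ are coprime positive integers, $N:=\max\{a,b\}$, and $u,v$ range over $u\mid a^\infty$ and $v\mid b^\infty$. The variables $\chi_{a,b}:=\alpha(a)\overline{\alpha(b)}$ are orthonormal, because the fractions $a/b$ are distinct.

Every pair of positive integers can be written uniquely as
\[
n_1=auvh,\qquad n_2=buvh,\qquad (h,ab)=1.
\]
Indeed, $a/b$ is $n_1/n_2$ in lowest terms, and $uvh$ is the greatest common divisor of $n_1$ and $n_2$. By multiplicativity,
\begin{equation}\label{eq:factor}
\alpha(n_1)f(n_1)\overline{\alpha(n_2)f(n_2)}=\chi_{a,b}\,F(a,u)\overline{F(b,v)}\,g(h).
\end{equation}

\paragraph{Expansion of $V_y$.}
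By \eqref{eq:size}, the series $A_y(z)=\sum_{P(n)\le y}\alpha(n)f(n)n^{-z}$ converges absolutely for $\Re z>(1-c)/2$. We have $\EE|A_y(\frac12+is)|^2=\prod_{p\le y}L(p)$, and the Fourier transform of the Cauchy density gives
\[
\frac1{2\pi}\int_\RR\frac{(n_1/n_2)^{-is}}{\frac14+s^2}\,ds=\frac{\sqrt{n_1n_2}}{\max\{n_1,n_2\}}.
\]
Integrating term by term,
\[
V_y=\prod_{p\le y}L(p)^{-1}\sum_{P(n_1n_2)\le y}\frac{\alpha(n_1)f(n_1)\overline{\alpha(n_2)f(n_2)}}{\max\{n_1,n_2\}}.
\]
We insert \eqref{eq:factor} and note that $\max\{n_1,n_2\}=Nuvh$. The sum of $g(h)/h$ over $h$ with $P(h)\le y$ and $(h,ab)=1$ equals $L(ab)^{-1}\prod_{p\le y}L(p)$. Hence
\begin{equation}\label{eq:Vy}
V_y=\sum_{P(ab)\le y}\xi(a,b)\chi_{a,b},\qquad
\xi(a,b):=\sum_{u,v}\frac{F(a,u)\overline{F(b,v)}}{Nuv\,L(ab)}.
\end{equation}
The coefficients do not depend on $y$, and $|\xi(a,b)|\le K(a)K(b)/N$. By Lemma~\ref{lem:majorant}, $V_y$ converges in $L^2$ to
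\[
V:=\sum_{a,b}\xi(a,b)\chi_{a,b}.
\]

\paragraph{Expansion of $Q_x$.}
On expanding the squares in \eqref{eq:Q}, a pair $n_1,n_2\le x$ appears once for each prime dividing $uvh$. So \eqref{eq:factor} gives
\begin{equation}\label{eq:Qx}
Q_x=\sum_{a,b}\xi_x(a,b)\chi_{a,b},\qquad
\xi_x(a,b):=\sum_{u,v}F(a,u)\overline{F(b,v)}\,R_x,
\end{equation}
where
\[
R_x=R_x(a,b,u,v):=\frac1{M(x)\log x}\sum_{\substack{h\le x/(Nuv)\\(h,ab)=1}}g(h)\log\rad(uvh).
\]
For fixed $a,b,u,v$ we have $\log\rad(uvh)=\log\rad(h)+O(1)$, and Lemma~\ref{lem:mean} shows that
\[
R_x\xrightarrow[x\to\infty]{}\frac1{Nuv\,L(ab)}.
\]
For a uniform bound, put $t:=x/(Nuv)$. If $t<1$ then $R_x=0$. Otherwise $\log(uvt)\ll(uv)^\eta\log2t$, and \eqref{eq:M} gives
\[
0\le R_x\le\frac{M(t)\log(uvt)}{M(x)\log x}\ll(uv)^\eta\,\frac{t(\log2t)^\theta}{x(\log x)^\theta}\ll\frac1{N(uv)^{1-\eta}}.
\]
It follows that $|\xi_x(a,b)|\ll K(a)K(b)/N$ uniformly in $a,b,x$. By dominated convergence in $u,v$, it also follows that $\xi_x(a,b)\to\xi(a,b)$. Lemma~\ref{lem:majorant} now justifies dominated convergence in $a,b$:
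\[
\EE|Q_x-V|^2=\sum_{a,b}|\xi_x(a,b)-\xi(a,b)|^2\xrightarrow[x\to\infty]{}0.
\]
This completes the proof. \qed

\subsection{The limiting measure: proof of \texorpdfstring{Lemma \ref{lem:measure}}{Lemma 2.5}}
Let $X_y(s)$ be the density of $m_y$. For each $s$ it is a product of independent factors of mean $1$. Thus, for $\varphi\in C_c(\RR)$, the integrals $m_y(\varphi)$ form a martingale. Since $|m_y(\varphi)|\ll_\varphi V_y$, this martingale is bounded in $L^2$ by Proposition~\ref{prop:var}, so it converges almost surely and in $L^2$. Apply this to a countable family of test functions that contains, for each $j\in\NN$, a dense subset of those supported in $[-j,j]$. By the Riesz representation theorem, $m_y$ almost surely has a vague limit $m_\infty$. As $\EE m_\infty(\varphi)=\int\varphi$, the mean of $m_\infty$ is Lebesgue measure.

Let $\kappa(s):=\frac1{2\pi}|\frac12+is|^{-2}$. Then $\EE V_\infty=\int\kappa=1$, and for every $\varphi\in C_c(\RR)$,
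\[
\EE|V_y-V_\infty|\le\EE|m_y(\varphi)-m_\infty(\varphi)|+2\|\kappa-\varphi\|_{L^1(\RR)}.
\]
Hence $V_y\to V_\infty$ in $L^1$, and $V=V_\infty$ almost surely.

It remains to show that $m_\infty\ne0$ almost surely. Fix $y$. The restriction of $f$ to integers with no prime factor $\le y$ also satisfies (a) and (b). Let $m'$ be its limiting measure, which is independent of $\Fa_y$ and has mean Lebesgue measure. Since $X_y$ is continuous, $m_\infty(ds)=X_y(s)\,m'(ds)$. The function $A_y$ is holomorphic in $\Re z>(1-c)/2$ and tends to $1$ as $z\to+\infty$, so the zero set of $X_y$ is countable. Conditioning on $\Fa_y$, we see that $m'$ almost surely gives this set no mass.

The events $\{m_\infty=0\}$ and $\{m'=0\}$ therefore agree up to a null set. So $\{m_\infty=0\}$ is independent of $\Fa_y$ for every $y$, and its probability is $0$ or $1$. The value $1$ is excluded by $\EE V_\infty=1$. \qed

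\section{The Rademacher case}\label{sec:rad}
\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Define all objects with $\beta$ in place of $\alpha$. Lemmas~\ref{lem:mean} and~\ref{lem:majorant} are deterministic. The $\beta(n)$ with $n$ squarefree are orthonormal, so \eqref{eq:decomp}, \eqref{eq:sigma} and the proof of Lemma~\ref{lem:measure} are unaffected. Each of the first three steps needs one change.

\emph{Step 1.} Take $\lambda\in\RR$ and $\tau:=\lambda^2$. Then \eqref{eq:oneprime} holds, because $Z_p$ is $\beta(p)$ times a function of the other signs and $D_p^2=\tau Z_p^2$. We obtain \eqref{eq:goal} as before, and it now expresses stable convergence with $G\sim\Na(0,1)$.

\emph{Step 2.} Let $c_n$ be real and supported on squarefree $n\le x$. For coprime $a,b$ put $B(a,b):=\sum_dc_{ad}c_{bd}$, which vanishes unless $ab$ is squarefree and at most $x^2$. Then
\[
\Big(\sum_nc_n\beta(n)\Big)^2=\sum_{(a,b)=1}B(a,b)\beta(ab),\qquad
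\Big|\sum_nc_n\alpha(n)\Big|^2=\sum_{(a,b)=1}B(a,b)\chi_{a,b}.
\]
Each value of $ab$ arises at most $\Delta$ times, so by Cauchy--Schwarz the mean square of the first expression is at most $\Delta$ times that of the second. The bound in \eqref{eq:fourth} thus holds for $\beta$ with $\Delta^2=x^{o(1)}$ in place of $\Delta$.

\emph{Step 3.} The expansions \eqref{eq:Vy} and \eqref{eq:Qx} hold with the same coefficients and with $\beta(ab)$ in place of $\chi_{a,b}$. For squarefree $k$, the coefficients of $\beta(k)$ in $V_y$ and in $Q_x$ therefore both tend to $\sum_{ab=k}\xi(a,b)$, and both are $O(H(k))$, where
\[
H(k):=K(k)\sum_{ab=k}\frac1{\max\{a,b\}}.
\]
It remains to check that $H$ is square-summable over squarefree $k$. Two factorisations $k=ab=a'b'$ can be written uniquely as $a=rs$, $b=uv$, $a'=ru$, $b'=sv$, with $r,s,u,v$ pairwise coprime. The product $\max\{a,b\}\max\{a',b'\}$ is at least $\max\{r,v\}^2su$ and at least $\max\{s,u\}^2rv$, hence at least their geometric mean. Consequently
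\[
\sum_{k\text{ squarefree}}H(k)^2\le\bigg(\sum_{r,v\ge1}\frac{K(r)^2K(v)^2}{\sqrt{rv}\,\max\{r,v\}}\bigg)^2,
\]
which is finite by Lemma~\ref{lem:majorant}.
\end{proof}

\appendix

\section{Mean values: proof of \texorpdfstring{Lemma \ref{lem:mean}}{Lemma 2.1}}\label{app:mean}
We quote Wirsing's theorem in the following form.

\begin{thm}[{\cite[Satz 1]{Wirsing}}]\label{thm:wirsing}
Let $h\ge0$ be multiplicative. Assume that $\sum_{p\le t}h(p)\sim\theta t/\log t$ for some $\theta>0$, and that $h(p^k)=O(A^k)$ for some $A\in(0,2)$, uniformly in $p$ and $k\ge2$. Then, with $\gamma$ denoting Euler's constant,
\[
\sum_{n\le x}h(n)\sim\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\,\frac{x}{\log x}\prod_{p\le x}\ \sum_{k\ge0}\frac{h(p^k)}{p^k}.
\]
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
By (a) and partial summation, $\sum_{p\le x}g(p)/p-\theta\log\log x$ converges. By \eqref{eq:size},
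\[
\log L(p)=\frac{g(p)}p+O\Big(\frac{g(p)}{p^{1+2\eta}}+\frac1{p^2}\Big),
\]
and the error terms are summable. Hence $\prod_{p\le x}L(p)$ is asymptotic to a positive multiple of $(\log x)^\theta$. Theorem~\ref{thm:wirsing}, applied to $g$ and to $g\mathbf 1_{(\cdot,q)=1}$, gives
\[
M(x)\sim Cx(\log x)^{\theta-1},\qquad\sum_{n\le x,\ (n,q)=1}g(n)\sim\frac{M(x)}{L(q)}.
\]
The first formula implies \eqref{eq:M}, since $M(t)\ge1$ for $t\ge1$. The second implies \eqref{eq:rad} once we can replace $\log\rad(n)$ by $\log x$. For this, write $x/\rad(n)=(x/n)(n/\rad(n))$ and use $M(t)\ll t$ and \eqref{eq:size}:
\[
0\le\sum_{n\le x}g(n)\log\frac{x}{\rad(n)}\le\int_1^x\frac{M(t)}t\,dt+\sum_p\sum_{k\ge2}g(p^k)\log(p^k)\,M(x/p^k)\ll x.
\]
This is $o(M(x)\log x)$ because $\theta>0$.
\end{proof}

\end{document}
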